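\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\def\pa{\partial}
\def\ep{\epsilon}
\def\th{\theta}
\def\g{\gamma}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\dv{\mathrm{div}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Smooth 2 charge geometries with\\[3pt] general fermionic condensates}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We construct two charge supergravity solutions in which all eight bosonic and all eight fermionic profiles of the string are arbitrary. The solutions carry gravitino hair, are given in closed form, and are exact to all orders in the fermions. We prove that the dual D1-D5 solutions on $T^4$ are smooth, again to all orders, whenever the profile in $R^4$ is an embedded curve. The supergravity symplectic form on the linearized fermionic modes is that of eight free chiral fermions. These supply the four units of central charge by which the bosonic geometries fall short of $c=12$.

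\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The two charge system is the simplest setting in which black hole microstates can be compared with supergravity solutions. The BPS states of a type II string with winding and momentum are those of eight chiral bosons and eight chiral fermions. Dualities map them to the Ramond ground states of the D1-D5 system on $T^4$, whose entropy is $2\pi\sqrt{cN_1N_5/6}$ with $c=12$.

The bosonic excitations are well understood. A string carrying a travelling wave sources a chiral null model \cite{HT,DGHW}. Lunin and Mathur dualized the solutions with four profiles to the D1-D5 system \cite{LM}, where they are non-singular \cite{LMM}. Kanitscheider, Skenderis and Taylor added the four profiles along the torus \cite{KST}. The symplectic form was obtained by Rychkov \cite{Ry}, and Krishnan and Raju extended his argument to internal profiles \cite{KR}. This accounts for the entropy on $K3$. On $T^4$ it gives $c=8$, and that case was set aside in \cite{KR} because the fermionic excitations were missing.

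Geometries with fermionic condensates were proposed by Taylor \cite{Ta}, who coupled bilinears of the RNS fermions to the NS-NS fields and found that they source dipole terms. Those solutions have no spacetime fermions. The lightcone gauge for the worldsheet fermions could not be imposed on them, which obscured their relation to the string states. The one example examined in the D1-D5 frame was singular, and the regularity of the generic mixed condensate was left as an open question. Other related work treats the finitely many fermion zero modes of a soliton or string \cite{AE,DLR,Sa}, or gravitino waves on black holes with a horizon \cite{JSS}. To our knowledge, no solution with the full set of sixteen profiles has been given.

In this paper we obtain the following results.
\begin{enumerate}
\item We give an exact NS1-P solution, equation (\ref{sol}), for eight arbitrary bosonic profiles $F^I$ and eight arbitrary lightcone Green-Schwarz profiles $\th$. It solves the supergravity equations including all higher fermion terms.
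\item We prove that the dual D1-D5 solution is smooth to all orders in $\th$, for every embedded curve in $R^4$. This answers the regularity question of \cite{Ta} for these completed mixed condensates.
\item We compute the symplectic form of the linearized fermionic modes from supergravity, around any such curve. The modes are physical, and their frequencies equal those of the bosonic modes.
\end{enumerate}
As usual for classical fermions, $\th$ takes values in the odd part of a Grassmann algebra, with any finite number of generators. A field is smooth if all its coefficients in this algebra are smooth.

At first sight smoothness seems unlikely, since the dipole and quadrupole terms are more singular than the bosonic harmonic functions. However, a displacement of a bosonic supertube also produces such poles, and these are removed by a change of coordinates that follows the curve \cite{Ry}. We will use a local supersymmetry transformation that follows $\th$ in the same way. After this transformation only derivatives of $\th$ matter near the curve, and a scaling argument shows that they cannot support a singularity. The gravitino is essential for this.

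The paper is organized as follows. In \S\ref{s2} we reduce the supergravity equations to linear ones and determine the sources. The solutions are given in \S\ref{s3}, their regularity is proved in \S\ref{s4}, and the symplectic form is computed in \S\ref{s5}. We conclude in \S\ref{s6}. Four appendices contain conventions and the technical parts of the proof.

\section{The NS1-P system}\label{s2}

We use coordinates $x^m=(t,v,x^I)$, $I=1,\dots,8$, where $v$ is periodic at fixed $t$. The flat frame metric is $\eta=-2dt\,dv+dx^Idx^I$, and all fields are independent of $t$.

We look for solutions in the $N=1$ truncation of type II supergravity, using its generalized geometry form \cite{CSW}. This was completed to all orders in the fermions in \cite{KSV}, and the formulae we need are collected in appendix \ref{A}. The metric and two-form are encoded in orthonormal frames $e_a$ and $e_\a$ for two subbundles $C_+$ and $C_-$ of $T\oplus T^*$. The other fields are a half-density $\sigma$, with $\sigma^2=\sqrt{-g}e^{-2\phi}$, a gravitino $\psi_\a$ and a dilatino $\rho$. The fermions are spinors of $C_+$.

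The flat frames are $e^0_a=\pa_a+\eta_{ab}dx^b$ and $\bar e^0_\a=\pa_\a-\eta_{\a\b}dx^\b$. Let $n=\bar e^0_t=\pa_t+dv$, which is null, and let $n_\a$ be its constant components. Our ansatz depends on a one-form $a_m$ and a Majorana-Weyl spinor $\l$:
\be\label{ans}
\begin{gathered}
e_a=e^0_a+a_a n,\qquad e_\a=\bar e^0_\a-n_\a\left(a^be^0_b+\tfrac12a^ba_b\,n\right),\\
\sigma=1,\qquad \psi_\a=n_\a\l,\qquad \rho=0 .
\end{gathered}
\ee
Writing $a=(H-1)dt+\frac12(1+K)dv+A_Idx^I$, the bosonic fields are
\be\label{cnm}
\begin{gathered}
ds^2=H^{-1}dv\left(-2dt+(1+K)dv+2A_Idx^I\right)+dx^Idx^I,\\
B^{(2)}=H^{-1}dv\wedge(dt-A_Idx^I)+dt\wedge dv,\qquad e^{-2\phi}=H .
\end{gathered}
\ee
This is the chiral null model of \cite{HT,Ta}, with $u=2t-v$, up to a constant and the conventional sign of $B^{(2)}$. The gravitino is polarized along the null Killing vector. Linearizing ans\"atze of this Kerr-Schild type in double field theory were introduced in \cite{Lee}, and a supersymmetric extension was studied in \cite{LR}. We need the statement with all fermion terms included, and we verify it directly.

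Since nothing depends on $t$, the bracket of $n$ with any frame vector vanishes. Also $[e_a,e_b]=f_{ab}n$, where $f=da$. The structure functions therefore obey
\be\label{cs}
c_{abc}=0,\qquad c_{ab\a}=f_{ab}n_\a,\qquad n^\a c_{\a BC}=0,\qquad \dv e_a=\dv n=0 .
\ee
Using $n^\a n_\a=0$, the formulae of appendix \ref{A} give
\be
{\cal R}=0,\qquad D_\a\psi^\a=0,\qquad n^\a D_\a\l=0,\qquad \slashed D\psi^\a=n^\a\slashed\pa\l .
\ee
For a constant spinor they give $\slashed D\ep=0$ and $D_\a\ep=-\frac14n_\a f_{bc}\g^{bc}\ep$. The identity (\ref{ric}) then yields ${\cal R}_{a\a}=-2n_\a\pa^bf_{ba}$.

The quartic fermion terms all contain $\bar\psi_\a\g_{cde}\psi^\a$, which vanishes because $n$ is null. Each bilinear in the Einstein equation (\ref{eom}) is proportional to one of $n^\a n_\a$, $n^\a D_\a\l$, $D_\a\psi^\a$ and $\bar\l\g_a\l$, and all four vanish. Thus {\it the complete supergravity equations on (\ref{ans}) are the free super-Maxwell equations}
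\be\label{max}
\pa^mf_{mn}=0,\qquad \slashed\pa\l=0 .
\ee
Likewise the supersymmetry transformations (\ref{susy}) with constant $\ep$ preserve the ansatz exactly. They act on $\Phi=(a,\l)$ by the linear operator
\be\label{Q}
Q_\ep a_m=\tfrac14\bar\ep\g_m\l,\qquad Q_\ep\l=-\tfrac14f_{mn}\g^{mn}\ep .
\ee
This is a symmetry of the free Lagrangian $-\frac14f^{mn}f_{mn}-\frac14\bar\l\slashed\pa\l$. A Maxwell gauge transformation is a shift of $t$ combined with a gauge transformation of $B^{(2)}$.

The supersymmetries (\ref{Q}) are the ones broken by the wave. The eight preserved by a chiral null model belong to the second type II parameter $\ep'$, a spinor of $C_-$ with $\slashed n\ep'=0$. The gravitino does not break them. To see this, use the formulation of type II supergravity with two local Lorentz groups \cite{JLPS}. Under the boost of $C_-$ that gives $n$ weight one, $\ep'$ has weight $\frac12$. A term in a variation containing both $\ep'$ and $\psi$ has no derivatives and has weight at least $\frac32$. No field has a component of such high weight, so the term vanishes.

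\subsection{String sources}\label{s21}

The left moving string is a closed curve in superspace, with parameter $0\le\tau\le L$. In lightcone gauge
\be
X^v=\tau,\qquad X^I=F^I(\tau),\qquad \g_t\th(\tau)=0,
\ee
so $\th$ has eight real components. The remaining coordinate enters only through its derivative, which is fixed by the constraint
\be\label{vir}
2\dot X^t=\dot F^I\dot F^I-\tfrac14\bar\th\g^t\dot\th .
\ee
We couple this curve to the Maxwell multiplet by
\be\label{W}
I_\th[\Phi]=\oint d\tau\,\dot X^m\left(e^{Q_{\th(\tau)}}\Phi\right)_m\big(X(\tau)\big),
\ee
where $\th(\tau)$ is treated as a constant parameter in the exponential. This is a lightcone form of the supersymmetric Wilson loop \cite{BMPV}. It has the structure of the left moving factor of the Green-Schwarz vertex operators \cite{GGK}, although our proofs will not use this interpretation.

The only non-vanishing bilinear of $\th$ with itself is
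\be
S^{IJ}=\tfrac1{16}\bar\th\g^{tIJ}\th .
\ee
From (\ref{Q}) one finds $Q_\th a_t=0$ and
\be
Q_\th^2a_I=-2S^{IJ}\pa_Ja_t,\qquad Q_\th^2a_v=2S^{IJ}\pa_Ia_J .
\ee
The exponential therefore stops at fourth order:
\be\label{Wex}
\begin{split}
I_\th=\oint d\tau\Big[&\dot X^ma_m+\tfrac14\bar\th(\dot F^I\g_I+\g_v)\l+S^{IJ}\pa_Ia_J-\dot F^IS^{IJ}\pa_Ja_t\\
&+\tfrac1{12}S^{IJ}\bar\th\g_J\pa_I\l-\tfrac16S^{IJ}S^{JK}\pa_I\pa_Ka_t\Big].
\end{split}
\ee

The property we will need is covariance under a constant $\ep$ with $\g_t\ep=0$. On solutions of (\ref{max}) the commutator $C=[Q_\th,Q_\ep]$ acts as
\be
Ca_m=-\tfrac14(\bar\th\g^t\ep)\,\pa_ma_t,\qquad C\l=0 .
\ee
This is a gauge transformation whose parameter is invariant under the lightcone supersymmetries, so $QC=CQ=0$. Hence $e^{Q_\th}e^{Q_\ep}=e^{Q_{\th+\ep}}+\frac12C$. Inserting this in (\ref{W}) and integrating by parts, the last term shifts $\dot X^t$ by $-\frac18\bar\ep\g^t\dot\th$. That is exactly the change of (\ref{vir}) under $\th\to\th+\ep$. Therefore
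\be\label{cov}
I_\th[e^{Q_\ep}\Phi]=I_{\th+\ep}[\Phi],
\ee
up to terms proportional to the field equations (\ref{max}) and their derivatives on the curve.

\section{Mixed condensates}\label{s3}

We now solve the free equations with a source proportional to $-I_\th$. Let $G$ be the transverse Green function centered on the point $\tau$ of the string. For the localized string
\be
G=\frac{Q\,\delta(v-\tau)}{|x-F(\tau)|^6},
\ee
where $Q$ is a constant and $\delta$ is periodic, so that the integral over $\tau$ sums over the strands. Reading off the sources from (\ref{Wex}), we obtain the solution $\Phi[\th]$:
\be\label{sol}
\begin{split}
H&=1+\oint d\tau\,G,\\
A_I&=-\oint d\tau\left(\dot F^I+S^{IJ}\pa_J\right)G,\\
K&=\oint d\tau\left(\dot F^I\dot F^I-\tfrac14\bar\th\g^t\dot\th+2\dot F^IS^{IJ}\pa_J-\tfrac13S^{IJ}S^{JK}\pa_I\pa_K\right)G,\\
\l&=\slashed\pa\oint d\tau\left(-\tfrac12(\dot F^I\g_I+\g_v)\th+\tfrac16S^{IJ}\g_J\th\,\pa_I\right)G .
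\end{split}
\ee
Away from the string $H$, $K$ and $A_I$ are harmonic, and $\l$ is $\slashed\pa$ of a harmonic spinor. Moreover $\pa^ma_m=\pa_IA_I-\pa_vH=\oint d\tau\,dG/d\tau=0$. So (\ref{max}) holds, and {\it (\ref{ans}) and (\ref{sol}) give an exact supergravity solution for arbitrary periodic $F^I$ and $\th$.} The same is true after smearing over $v$ or over transverse directions.

For $\th=0$ this is the solution of \cite{DGHW}. The fermions leave $H$ unchanged, contribute their stress tensor to the momentum density, and add their spin to the dipole moment of $A_I$. For $F^I=0$, the terms quadratic in $\th$ have the form of a candidate considered in appendix C of \cite{Ta}, with $S^{IJ}$ in place of the RNS bilinear. That candidate was not adopted there, because products of delta functions with singular functions failed to cancel. In the frame (\ref{ans}) the equations are linear and no such products occur, so the lightcone gauge causes no difficulty.

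The family is closed under constant lightcone supersymmetries. Away from the string, and up to a Maxwell gauge transformation,
\be\label{shift}
e^{Q_\ep}\Phi[\th]=\Phi[\th-\ep].
\ee
Indeed the left hand side has source $I_\th\circ e^{-Q_\ep}$. By (\ref{cov}) this differs from $I_{\th-\ep}$ by the source of a field supported on the string. After subtracting that field, the difference of the two sides is a source free solution which decays at infinity. Its $f_{mn}$ and $\l$ are harmonic in the transverse space, and so they vanish.

\section{Regularity in the D1-D5 system}\label{s4}

Split $x^I=(x^i,x^{i'})$ into coordinates on $R^4$ and $T^4$, and smear over $v$ and the torus. In D1-D5 variables the solution is (\ref{sol}) with
\be
G=\frac q\pi\,\frac1{|x^i-F^i(\tau)|^2},\qquad q=\frac{\pi Q_5}L .
\ee

We take as input the standard form of the duality, which applies to fermions as well as bosons. The $N=1$ theory reduced on the five-torus $(v,x^{i'})$ is ungauged $N=4$ supergravity in five dimensions with five vector multiplets \cite{AT}. The same theory is the reduction on a circle $y$ of six-dimensional $(2,0)$ supergravity with five tensor multiplets \cite{Ro,Ri}, which is a consistent truncation of type IIB on $T^4$. The five-dimensional two-form is dualized into the Kaluza-Klein vector of $y$. The map between metrics, scalars, field strengths and fermions is algebraic, and it takes local supersymmetry to local supersymmetry. For the bosonic fields it is carried out explicitly in \cite{KST}.

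The fermion bilinears in the dual field strength contain either $\rho$, or two gravitini with their vector indices contracted or antisymmetrized. They vanish on (\ref{ans}). The bosonic fields are thus those of \cite{KST}, with the harmonic functions (\ref{sol}). In particular the six-dimensional Einstein metric is
\be\label{six}
\begin{gathered}
ds_6^2=P^{-1/2}\left[-(dt-A)^2+(dy+B)^2\right]+P^{1/2}dx^idx^i,\\
P=H(1+K)-A_{i'}A_{i'},\qquad A=A_idx^i,\qquad dB=*_4dA .
\end{gathered}
\ee
The other fields are the scalars $\varphi$, the closed three-forms $G_{MNP}$, the gravitini $\psi_M$ and the tensorini $\chi$. As in \cite{LM,LMM} the radius of $y$ is $R_y=2q$.

Our main result is the following.

\medskip\noindent
{\it Let $F^I$ and $\th$ be smooth and periodic, and let $F^i$ be an embedding of the circle in $R^4$. Then the six-dimensional solution is gauge equivalent, on the complement of the curve, to a solution which is $C^\infty$ everywhere. The gauge transformation is composed of diffeomorphisms, local supersymmetry and frame rotations, and is trivial outside an arbitrarily thin tube around the curve.}
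\medskip

The type IIB fields are algebraic in the six-dimensional ones, so they are smooth too. Away from the curve there is nothing to prove, because the numerical part of $P$ is positive by the Cauchy-Schwarz inequality. Near the curve the proof has three steps.

\subsection{Following the condensate}

Let $s$ be arclength on the curve in $R^4$. Near the curve write $x=F(s)+w^kN_k(s)$, with $k=1,2,3$, $r=|w|$ and $\omega=w/r$. We choose the orthonormal normals $N_k$ so that the moving frame lifts to a closed loop in $Spin(4)$.

Let $\vartheta(x)$ equal $\th(s(x))$ near the curve and vanish outside a thin tube. In the ten-dimensional theory we perform the finite local supersymmetry transformation
\be
\Phi'=\exp(\delta_\vartheta)\,\Phi[\th].
\ee
The series terminates, and $\Phi'$ is a solution, though no longer of the form (\ref{ans}). We will not need it explicitly. Appendix \ref{B} shows that local lightcone supersymmetries commute, up to shifts of $t$, gauge transformations of $B^{(2)}$ and frame rotations. Denote equality up to these by $\simeq$. Together with (\ref{shift}) this gives, {\it for every} point $s_0$ of the curve,
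\be\label{key}
\Phi'\simeq\exp(\delta_{\vartheta-\th_0})\,\Phi[\th-\th_0],\qquad \th_0=\th(s_0).
\ee
On the right, both the condensate and the parameter vanish at $s_0$.

Write the six-dimensional metric of $\Phi'$ as
\be\label{kk}
ds_6^2=-U^2(dt-{\cal A})^2+V^2(dy+{\cal B})^2+k_{ij}dx^idx^j,
\ee
where ${\cal B}$ may have a time component. Use the frame $U(dt-{\cal A})$, $V(dy+{\cal B})$, $\sqrt k\,dx$, and a fixed coset representative for the scalars. Then
\be\label{data}
U,\quad V,\quad k_{ij},\quad d{\cal A},\quad d{\cal B},\quad \varphi,\quad G,\quad \psi,\quad \chi,
\ee
with the last three taken in frame components, are unaffected by the transformations in $\simeq$. At each point they are smooth functions of finitely many derivatives of the ten-dimensional fields, as long as the numerical part of $P$ is positive.

\subsection{Scaling}

Consider the rescaling
\be\label{sc}
\begin{gathered}
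x=F(s_0)+\mu^2\hat x,\qquad \hat t=t,\\
(\hat H,1+\hat K,\hat A_I)=\mu^2(H,1+K,A_I),\qquad \hat\l=\mu^3\l,\qquad \hat\ep=\mu^{-1}\ep .
\end{gathered}
\ee
If the five torus coordinates are rescaled like $x$, then (\ref{cnm}) shows that this is the symmetry $g=\mu^4\hat g$ of ten-dimensional supergravity, combined with a shift of the dilaton. It therefore acts on all solutions, including $\Phi'$, and it leaves the torus moduli fixed. In six dimensions it must then be a combination of a constant rescaling of the metric and a rescaling of $y$. From (\ref{six}) it is $g_6=\mu^2\hat g_6$ at fixed $t$ and $y$.

The frame components of a field of dimension $\Delta$ thus equal $\mu^{-\Delta}$ times those of the rescaled field. Here $\Delta=0$ for the scalars, $\frac12$ for the fermions and $1$ for the three-forms.

We apply (\ref{sc}) to the right hand side of (\ref{key}). In appendix \ref{C} we show that, for smooth $\nu$,
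\be\label{had}
\oint\frac{\nu(\tau)\,d\tau}{|x-F(\tau)|^2}=\frac{\nu_1(x)}r+\nu_2(x),
\ee
with $\nu_1$ and $\nu_2$ smooth. If $\nu$ vanishes to order $p$ at $s_0$, then $\nu_1$ vanishes to order $p$ at $F(s_0)$. Hence a term of (\ref{sol}) with such a density and with $l$ derivatives contributes $\mu^{2(p-l)}$ to the rescaled bosons, or $\mu^{1+2(p-l)}$ to $\hat\l$. In each case the factor multiplies a smooth function of $(s_0,\mu^2,\hat x)$, for $\hat x$ off the tangent line. The functions $\nu_2$ and the constants at infinity contribute $\mu^2$ or $\mu^3$ times smooth functions.

Since $\th-\th_0$ vanishes at $s_0$, the terms of $\Phi[\th-\th_0]$ which contain fermions have
\be
(p,l)=(1,0),\ (2,1),\ (4,2)\quad\mbox{in }K,A_I;\qquad (p,l)=(1,1),\ (3,2)\quad\mbox{in }\l .
\ee
All of them vanish as $\mu\to0$. So does the rescaled parameter $\mu^{-1}(\vartheta-\th_0)$, which is $\mu$ times a smooth function.

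The rescaled right hand side of (\ref{key}) is therefore smooth in $(s_0,\mu,\hat x)$ up to $\mu=0$. Its bosons are even in $\mu$ and its fermions are odd. At $\mu=0$ it is the bosonic straight tube, for which $\hat P=q^2/\hat r^2$. The same statements follow for the rescaled quantities (\ref{data}).

Now evaluate at $\hat x=\omega^kN_k(s_0)$, so that $s=s_0$ and $r=\mu^2$. We conclude that, with the scaling powers of $r$ removed, the bosonic quantities in (\ref{data}) are smooth functions of $(s,r,\omega)$ up to $r=0$. There they take the values of the straight tube. The fermionic quantities are $\sqrt r$ times smooth functions.

\subsection{Smooth coordinates}

The straight tube has ${\cal A}_0=-q\,ds/r$, and ${\cal B}_0$ is a Dirac monopole of flux $\pm4\pi q$. Because $y$ has period $4\pi q$, the Hopf map identifies $(w,y)$ with a point $z\in R^4$, with $|z|^2=4qr$. The metric becomes the plane wave \cite{LMM,Ry}
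\be\label{pw}
ds_6^2=-2dt\,ds-\frac{|z|^2}{4q^2}dt^2+dz^mdz^m,
\ee
where $m$ now labels the four coordinates $z$. The scalars have constant values $\varphi_0(s_0)$, and the three-forms are $dt$ wedged with constant two-forms in $z$. (Constant velocities along the torus can be removed by a global $SO(5,5)$ transformation, so they do not change this.)

By the scaling result, $d{\cal A}-d{\cal A}_0$ and $d{\cal B}-d{\cal B}_0$ are $r$ times smooth functions in the basis $(dt,ds/r,dr/r,d\omega)$. Appendix \ref{C} shows that, after shifts of $t$ and $y$,
\be\label{pot}
{\cal A}={\cal A}_0+O(r\log r),\qquad {\cal B}={\cal B}_0+c(s)\,dt+O(r\log r)
\ee
in this basis, with full asymptotic expansions. Here $c(s)$ is a smooth function.

The frame (\ref{kk}) of the straight tube is singular. Its null vectors are
\be
\frac{|z|}{2q}\,dt,\qquad \frac{2q}{|z|}\Big(ds+\frac{|z|^2}{8q^2}dt\Big),
\ee
and its other four vectors are an angle dependent rotation of the $dz^m$. It thus differs from a smooth frame by a rotation and a singular boost. Let $b$ be the boost weight of a component: $+1$ for each lower index $s$, $-1$ for each lower index $t$, and $\pm\frac12$ for a spinor. Passing to the smooth frame multiplies the component by $(|z|/2q)^{-b}$.

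In the smooth frame every field has an expansion in terms of the form
\be\label{term}
|z|^d(\log|z|)^j\,f(s,z/|z|),
\ee
with $d$ an integer and $f$ smooth. Define the weight of such a term by
\be\label{wt}
W=d+\Delta+\tfrac12b ,
\ee
where the metric has $\Delta=0$. A correction of size $|z|^{w-\Delta}$ in the singular frame has $d=w-\Delta-b$, and so $W=w-\frac12b$.

We can now list all deviations from flat space with scalars $\varphi_0(s)$.
\begin{itemize}
\item The bosonic corrections have $w\ge2$ and $b\le2$, so $W\ge1$.
\item The fermions have $w\ge1$ and $b\le\frac32$, so $W\ge\frac14$.
\item The $dt^2$ term of (\ref{pw}) has $W=1$, and the three-forms of the plane wave have $W=\frac12$.
\item The term $c(s)dt$ adds $c(s)\,z\,dt$, times a constant matrix, to $dz$. It has $W=\frac12$.
\end{itemize}
Every weight is positive. In appendix \ref{D} we prove that a solution with this property is gauge equivalent to one which is smooth at $z=0$. This completes the proof.

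For $\th=0$ the argument recovers the regularity found in \cite{LMM,KST}. Note that the supersymmetry transformation cannot be omitted from the argument. Without it the dipole term of (\ref{sol}) would have $(p,l)=(0,1)$, and would diverge under the scaling.

\section{Matching with microstates}\label{s5}

We next show that the profiles $\th$ label physical modes with the expected normalization. We work to linear order in $\th$, around any bosonic solution with an embedded curve.

The symplectic current of the fermions is algebraic and is determined by their kinetic terms. It is therefore the same in either duality frame. For two linearized solutions $\Psi=(\psi,\rho)$, the action (\ref{act}) gives
\be\label{j}
\begin{gathered}
\Omega(\Psi_1,\Psi_2)=\frac1{2\kappa_5^2}\int d^4x\,j^t,\\
j^M=(\bar\psi_{1\a}\g^a\psi_2^\a+\bar\rho_1\g^a\rho_2)E_a^M+(\bar\rho_1\psi_2^\a-\bar\rho_2\psi_1^\a)E_\a^M .
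\end{gathered}
\ee
Here $E_A$ is the vector part of $e_A$, and $\kappa_5$ is the five-dimensional gravitational coupling.

When $\Psi_2=\delta_\ep$ is pure gauge, the current is $j^M=\pa_N{\cal K}^{MN}(\Psi_1,\ep)$, with
\be
{\cal K}^{MN}(\Psi,\ep)=\bar\psi^\a\g^a\ep\,(E_a^ME_\a^N-E_a^NE_\a^M)+\bar\rho\g^{ab}\ep\,E_a^ME_b^N .
\ee
To check this, note that the terms containing $\pa_N\ep$ agree, because $E_a^ME^{aN}+E_\a^ME^{\a N}=0$. The remainder is algebraic in $\ep$ and conserved for all $\ep$, so it vanishes.

For two modes of the form (\ref{ans}) the current vanishes identically, since $n$ is null. However, $\Omega$ must be evaluated on the regular modes. By \S\ref{s4} these are $\Psi'=\Psi+\delta_\vartheta$, up to a further gauge transformation. In the smooth frame $\Psi'$ is at worst of order $|z|^{-1}$, up to logarithms, and the further parameter vanishes at $z=0$. Its surface term on a small three-sphere therefore tends to zero, and we may use $\Psi'$. Then
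\be
j^t(\Psi_1',\Psi_2')=\pa_i\left[{\cal K}^{ti}(\Psi_1',\vartheta_2)-{\cal K}^{ti}(\Psi_2,\vartheta_1)\right],
\ee
and the integral reduces to a surface term on a tube of radius $r\to0$.

The first term does not contribute. The mode $\Psi'$ has $\psi_\a=n_\a(\l+Q_\vartheta\l)+E_\a\vartheta$ and $\rho=\slashed\pa\vartheta$. By (\ref{shift}) and (\ref{had}), $\l+Q_\vartheta\l=O(1/r)$. It follows that ${\cal K}^{ti}(\Psi'_1,\vartheta_2)=O(1/r)$, whereas the area of the tube is $O(r^2)$.

The second term is ${\cal K}^{ti}(\Psi_2,\vartheta_1)=\bar\vartheta_1\g^i\l_2$. Near the curve (\ref{sol}) gives
\be
\l=\frac q{2r^2}\,\omega^k\slashed N_k\,(\dot F^I\g_I+\g_v)\th\,\frac{d\tau}{ds}+O(1/r).
\ee
Hence $\int d^4x\,j^t=2\pi q\oint d\tau\,\bar\th_1\g_v\th_2$, that is,
\be\label{om}
\Omega(\th_1,\th_2)=-\frac T2\oint d\tau\,\bar\th_1\g^t\th_2,\qquad T=\frac{2\pi q}{\kappa_5^2}.
\ee
This is the symplectic form of eight free chiral fermions, independently of the shape of the curve. It is non-degenerate, so none of the modes is pure gauge.

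The ADM mass is $2\pi^2/\kappa_5^2$ times the coefficient of $|x|^{-2}$ in $H+K$. From (\ref{sol}),
\be\label{mass}
M=M_5+T\oint d\tau\left(\dot F^I\dot F^I-\tfrac14\bar\th\g^t\dot\th\right),
\ee
where $M_5$ is the mass of the D5-branes. For the bosonic profiles we use the result of \cite{Ry,KR}, which in our notation is $\Omega=T\oint d\tau\,\delta\dot F^I\wedge\delta F^I$. Mixed terms vanish at $\th=0$. The two symplectic forms and the Hamiltonian (\ref{mass}) follow from the Lagrangian
\be
T\oint d\tau\left[\dot F^I(\pa_t-\pa_\tau)F^I-\tfrac14\bar\th\g^t(\pa_t-\pa_\tau)\th\right].
\ee
The fermions move along the curve at the same speed as the bosons. This is a check on the solution, since the fermionic term in (\ref{mass}) was fixed by supersymmetry in \S\ref{s21}, while (\ref{om}) came from the supergravity kinetic terms.

Each of the sixteen fields thus has one oscillator of energy $2\pi k/L$ for every $k\ge1$. With $\a'=1$ we have $M-M_5=N_1R_y/g_s$ and $L=2\pi g_sN_5/R_y$, so the total level is $N_1N_5$. Counting these oscillators as in \cite{Ry} gives $c=8+4=12$ and
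\be
S=2\pi\sqrt{2N_1N_5},
\ee
which is the full leading entropy of the D1-D5 system on $T^4$.

\section{Conclusions and Discussion}\label{s6}

We have extended the two charge solutions to all sixteen left moving profiles of the type II string. The extension is exact, it is smooth in the D1-D5 frame, and the new modes have the symplectic form and the energies required by the microscopic count.

Several limitations should be stated. The regularity proof requires an embedded curve. It does not apply to a purely fermionic condensate, whose numerical part is the naive singular geometry. It also concerns Grassmann valued solutions. Since (\ref{max}) is linear, one can obtain ordinary bosonic solutions by replacing the sources in (\ref{sol}) with expectation values, but we do not claim that these are smooth.

The symplectic form has been computed only at $\th=0$. The count in \S\ref{s5} is semiclassical, as is the bosonic count on which it builds. It does not show that typical states are weakly curved, and we have not considered $\a'$ corrections.

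It would be interesting to compute the holographic one point functions of these solutions, extending \cite{KST} to the operators associated with the odd cohomology of $T^4$. The regularity argument uses only a scaling symmetry and the broken supersymmetries, so it may also apply to fermionic excitations of supertubes in three charge backgrounds.

\appendix

\section{Supergravity equations}\label{A}

We quote the results of \cite{KSV}, for configurations with $\sigma=1$. The bracket on $T\oplus T^*$ is $[X+\xi,Y+\zeta]=L_XY+L_X\zeta-i_Yd\xi$. We take the pairing to be $\frac12(\xi(Y)+\zeta(X))$. This is half the pairing used in \cite{KSV}, and with it ${\cal R}$ is twice the usual string frame Lagrangian, up to a total derivative.

The structure functions $c_{ABC}=\langle[e_A,e_B],e_C\rangle$ are totally antisymmetric, and $\dv e_A=\pa_ME_A^M$. Gamma matrices obey $\{\g_a,\g_b\}=2\eta_{ab}$. For anticommuting spinors, $\bar\ep\l$ and $\bar\ep\g_{abc}\l$ are symmetric under exchange, while $\bar\ep\g_a\l$ is antisymmetric.

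The action is
\be\label{act}
S=\frac1{4\kappa^2}\int\left({\cal R}+\bar\psi_\a\slashed D\psi^\a+\bar\rho\slashed D\rho+2\bar\rho D_\a\psi^\a-\tfrac1{768}\Sigma_{cde}\,\bar\rho\g^{cde}\rho-\tfrac1{384}\Sigma_{cde}\Sigma^{cde}\right),
\ee
with $\Sigma_{cde}=\bar\psi_\a\g_{cde}\psi^\a$. The operators are
\be
\begin{split}
\slashed D\rho&=\g^a(E_a+\tfrac12\dv e_a)\rho-\tfrac1{12}c_{abc}\g^{abc}\rho,\\
\slashed D\psi^\a&=\g^a(E_a+\tfrac12\dv e_a)\psi^\a-\tfrac1{12}c_{abc}\g^{abc}\psi^\a-c_a{}^\a{}_\b\g^a\psi^\b,\\
D_\a\rho&=E_\a\rho-\tfrac14c_{\a bc}\g^{bc}\rho,\\
D_\a\psi^\a&=(E_\a+\dv e_\a)\psi^\a-\tfrac14c_{\a bc}\g^{bc}\psi^\a .
\end{split}
\ee
They act on $\ep$ and $\l$ as on $\rho$. The curvatures obey
\be\label{ric}
\begin{gathered}
{\cal R}=-2\,\dv e^a\,\dv e_a-4E^a\,\dv e_a+\tfrac13c_{abc}c^{abc}+c_{ab\g}c^{ab\g},\\
[\slashed D,D_\b]\ep=\tfrac14{\cal R}_{a\b}\g^a\ep .
\end{gathered}
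\ee
When $\rho=0$ and $\Sigma_{cde}=0$, the complete field equations are
\be\label{eom}
\begin{gathered}
{\cal R}_{a\a}+\tfrac12\bar\psi_\b\g_aD_\a\psi^\b+\bar\psi_\a\g_aD_\b\psi^\b-\bar\psi_\b\g_aD^\b\psi_\a=0,\\
{\cal R}=0,\qquad D_\a\psi^\a=0,\qquad \slashed D\psi^\a=0 .
\end{gathered}
\ee
Written on the frames, the supersymmetry transformations are
\be\label{susy}
\begin{gathered}
\delta e_a=\tfrac14(\bar\ep\g_a\psi_\b)e^\b,\qquad \delta e_\b=-\tfrac14(\bar\ep\g_a\psi_\b)e^a,\qquad \delta\sigma=\tfrac18\bar\rho\ep,\\
\delta\rho=\slashed D\ep+\tfrac1{192}\Sigma_{cde}\g^{cde}\ep,\\
\delta\psi_\a=D_\a\ep+\tfrac18(\bar\psi_\a\rho)\ep+\tfrac18(\bar\psi_\a\g_c\ep)\g^c\rho .
\end{gathered}
\ee
On shell, and up to a rotation of the frames, their algebra is \cite{KSV2}
\be\label{alg}
[\delta_1,\delta_2]={\cal L}_\zeta+\delta_{-\frac12\slashed\zeta\rho},\qquad \zeta=\tfrac14(\bar\ep_2\g^a\ep_1)e_a,
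\ee
where ${\cal L}$ is the generalized Lie derivative.

\section{Lightcone supersymmetry transformations}\label{B}

Consider parameters $\ep(x)$ that are independent of $t$ and obey $\g_t\ep=0$. Let ${\cal C}$ be the set of $t$ independent configurations for which
\be\label{Cset}
\begin{gathered}
\sigma=1,\qquad n\in C_-,\qquad e_t=e^0_t+(H-1)n,\\
n^\a\psi_\a=0,\qquad \g_t\rho=0,\qquad \g_t\psi_\a\propto n_\a ,
\end{gathered}
\ee
for some function $H$. It contains the ansatz (\ref{ans}). On ${\cal C}$ one has $[n,e_A]=0$ and $[e_t,e_b]=-(E_bH)n$. Hence $n^\a c_{\a BC}=0$, $c_{tbc}=0$ and $c_{tb\a}\propto n_\a$. Also $\Sigma_{tde}=\frac12\bar\psi_\a\{\g_t,\g_{de}\}\psi^\a=0$.

We first check that (\ref{susy}) preserves ${\cal C}$. The kernel of $\g_t$ equals its image, so $\bar\rho\ep=0$ and $\delta\sigma=0$. Next, $\delta e_t=0$ because $\bar\ep\g_t=0$, and $\delta\langle n,e_a\rangle=0$ because $n^\a\psi_\a=0$. The components $n_\a$ do not change. For the fermionic conditions,
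\be
\begin{split}
\delta(n^\a\psi_\a)&=n^\a D_\a\ep=0,\\
\delta(\g_t\rho)&=-\tfrac12c_{tbc}\g^{bc}\ep+\tfrac1{32}\Sigma_{tde}\g^{de}\ep=0,\\
\delta(\g_t\psi_\a)&=-c_{\a tc}\g^c\ep+\tfrac14(\bar\psi_\a\g_t\ep)\rho=-c_{\a tc}\g^c\ep\propto n_\a .
\end{split}
\ee

Now consider the commutator (\ref{alg}) on solutions in ${\cal C}$. Here $\zeta=fe_t$, with $f=\frac14\bar\ep_2\g^t\ep_1$. Thus $\slashed\zeta\rho=0$, and no supersymmetry transformation appears on the right. Since $e_t=H\pa_t+(H-2)dv$, the term ${\cal L}_\zeta$ is a shift of $t$ together with a gauge transformation of $B^{(2)}$.

There are two contributions to the accompanying rotation of the $C_+$ frame. The first follows from (\ref{susy}), and is proportional to
\be
(\bar\ep_2\g_a\psi_\b)(\bar\ep_1\g_b\psi^\b)-(1\leftrightarrow2).
\ee
A factor with index $t$ vanishes. A factor with a transverse index involves only $\g_t\psi_\b$, so it is proportional to $n_\b$ and its contraction with $\psi^\b$ vanishes. The $vv$ component vanishes by antisymmetry. The second contribution is
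\be
\langle[\zeta,e_a],e_b\rangle=\eta_{ta}E_bf-\eta_{tb}E_af .
\ee
Because $E_tf=0$, this is a null rotation which fixes $e_t$ and every lightcone parameter.

The commutator is therefore composed of shifts of $t$, gauge transformations of $B^{(2)}$, such null rotations, and rotations of the $C_-$ frame. All of these preserve ${\cal C}$ and leave the parameters $\ep$ unchanged, so they commute with $\delta_\ep$. Modulo them, the $\delta_\ep$ are commuting vector fields on the solutions in ${\cal C}$, and
\be
\exp(\delta_{\ep_1+\ep_2})\simeq\exp(\delta_{\ep_1})\exp(\delta_{\ep_2}).
\ee

\section{Expansions near the curve}\label{C}

We first prove (\ref{had}). For $x$ near the curve, $|x-F(\tau)|^2$ has a non-degenerate minimum $r^2$ at the nearest point. Around that point there is a coordinate $u$, smooth in $(\tau,x)$, such that $|x-F|^2=r^2+u^2$. Up to a smooth function of $x$, the integral is
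\be
\int_{-\ell}^\ell\frac{g(u^2,x)\,du}{u^2+r^2},
\ee
where we have dropped the odd part of the numerator. An even smooth function is a smooth function of $u^2$, and we extend $g$ smoothly to negative arguments. Replacing $g(u^2,x)$ by $g(-r^2,x)$ changes the integral by a smooth function. Finally,
\be
\int_{-\ell}^\ell\frac{du}{u^2+r^2}=\frac\pi r-\frac2r\arctan\frac r\ell ,
\ee
and the last term is smooth in $r^2$. This proves (\ref{had}), with $\nu_1=\pi g(-r^2,x)$.

On the curve $\nu_1=\pi\nu\,d\tau/ds$. If $\nu$ vanishes to order $p$ at $s_0$, the numerator vanishes to order $p$ jointly in $u$ and $x-F(s_0)$. The substitution $u^2\to-r^2$ preserves this order. Smooth dependence on the parameter $s_0$ is preserved throughout.

We next prove (\ref{pot}). Let $\b$ be a closed two-form on the punctured tube, whose components in the basis $(ds/r,dr/r,d\omega)$ are $r$ times smooth functions. Define a one-form $\a$ by
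\be
\a_r=0,\qquad \a_\omega=\int_0^r\b_{r\omega}\,dr,\qquad \a_s=\int_{r_0}^r\b_{rs}\,dr .
\ee
Then $\b-d\a$ is closed and has no $dr$ component, so it is independent of $r$. Its component along the sphere tends to zero with $r$, and hence vanishes. It therefore equals $ds\wedge df(s,\omega)$, and $f$ can be absorbed in $\a_s$.

Thus $\b=d\a$, where $\a$ is $O(r\log r)$ in the given basis and has an expansion in $r^k$ and $r^k\log r$. Any other primitive differs from $\a$ by an exact form and a constant multiple of $ds$, which is $O(r)$. This applies to ${\cal A}$ and to the spatial part of ${\cal B}$. For the time component, $\pa_s{\cal B}_t$, $\pa_r{\cal B}_t$ and $r^{-1}\pa_\omega{\cal B}_t$ are smooth up to $r=0$, so ${\cal B}_t=c(s)+O(r)$.

\section{Removing the singularity}\label{D}

Consider a $t$ independent solution of the six-dimensional theory, defined for $s$ on a circle and $z$ in a punctured ball. Write the metric as $-2dt\,ds+dz^mdz^m+h$, use the symmetric vielbein, and write the scalars as $\varphi_0(s)+\varphi_1$. Suppose that $h$, $\varphi_1$, $G$, $\psi$ and $\chi$ have asymptotic expansions in terms (\ref{term}), finitely many for each $d$, which may be differentiated term by term. Suppose also that every term has positive weight (\ref{wt}). We show that {\it a local supersymmetry transformation followed by a diffeomorphism makes the solution smooth at $z=0$.}

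The field equations \cite{Ri} are Lorentz covariant. They are also homogeneous in $\Delta$, if each derivative is given $\Delta=1$. Weights therefore add in products, a derivative $\pa_m$ preserves the weight, and $\pa_s$ raises it by $\frac32$. We assign weights to the diffeomorphism and supersymmetry parameters $\xi$ and $\ep$ by (\ref{wt}), with $\Delta=-1$ and $\Delta=-\frac12$. All weights lie in $\frac14Z$.

We construct $\xi$ and $\ep$ by induction on the weight. Suppose that their terms of weight less than $W$ have been chosen so that, in the transformed solution, all terms of weight less than $W$ are polynomial in $z$.

At weight $W$, the equations are the free equations in flat space, with only $z$ derivatives retained and with $s$ as a parameter. Their sources are built from terms of lower weight, and so are polynomial. Explicitly, the following are polynomial in $z$: the linearized Ricci tensor, the Laplacian of $\varphi_1$, $dG$, the part of $G$ set to zero by self-duality, $\slashed\pa\chi$ and $\g^{MNP}\pa_N\psi_P$.

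Let ${\cal F}$ be any of the linearized field strengths
\be
d\varphi_1,\qquad G,\qquad \chi,\qquad \psi_{MN}=2\pa_{[M}\psi_{N]},\qquad R_{MNPQ}
\ee
of the weight $W$ terms. The field equations and Bianchi identities imply that a flat Dirac operator on $R^4$, applied to ${\cal F}$, gives a polynomial.
\begin{itemize}
\item For $d\varphi_1$, $G$ and $R_{MNPQ}$ the operator is $d+d^\dagger$. For the Riemann tensor we use $\pa^MR_{MNPQ}=\pa_PR_{NQ}-\pa_QR_{NP}$.
\item For $\chi$ and $\psi_{MN}$ it is $\slashed\pa$. For the gravitino, $\g^M\psi_{MN}$ is polynomial, and we use $\slashed\pa\psi_{NP}=\pa_N(\g^M\psi_{MP})-\pa_P(\g^M\psi_{MN})$.
\end{itemize}

Every component of ${\cal F}$ has $\Delta\le2$ and $b\le2$. Its degree is thus
\be
d=W-\Delta-\tfrac12b>-3 .
\ee
Consequently ${\cal F}=o(|z|^{-3})$, and the flux through a small three-sphere tends to zero. The Dirac equation then holds across $z=0$ in the sense of distributions. By elliptic regularity ${\cal F}$ is smooth, and a smooth function of the form (\ref{term}) is a polynomial.

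It follows that $\varphi_1$, $G$ and $\chi$ are polynomial at weight $W$. So are $h_{ab}$ and $\psi_a$ for $a,b\in\{t,s\}$, since their second and first derivatives respectively are components of ${\cal F}$. The curl of $h_{am}$ is polynomial for the same reason.

For the remaining components we impose the radial gauge $z^mh_{mN}=0$, $z^m\psi_m=0$. Let $D=z^m\pa_m$. With $\delta h_{MN}=2\pa_{(M}\xi_{N)}$ and $\delta\psi_M=\pa_M\ep$, the required parameters solve
\be
\begin{gathered}
D\xi_a=-z^mh_{ma},\qquad D\ep=-z^m\psi_m,\\
2(D-1)(z^m\xi_m)=-z^mz^nh_{mn},\qquad (D-1)\xi_n+\pa_n(z^m\xi_m)=-z^mh_{mn}.
\end{gathered}
\ee
Since $W>0$, the parameters $\xi_a$ and $\ep$ have positive degree, and $\xi_m$ has degree greater than one. The operators on the left are therefore invertible on terms (\ref{term}), with smooth dependence on $s$. In this gauge
\be
\begin{gathered}
(D+1)\psi_n=z^m\psi_{mn},\qquad (D+1)h_{an}=2z^m\pa_{[m}h_{n]a},\\
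D(D+1)h_{mn}=-2z^pz^qR_{mpnq}.
\end{gathered}
\ee
The right hand sides are polynomial. The degrees of $\psi_n$ and $h_{an}$ exceed $-1$, and that of $h_{mn}$ is positive, so these components are polynomial too.

Adding these weight $W$ terms to $\xi$ and $\ep$ leaves the lower weights unchanged. At weight $W$ it acts by the linearized transformation just used. This completes the induction.

By Borel's lemma there are parameters $\xi$ and $\ep$, supported in an arbitrarily thin tube, with the expansions we have constructed. The degrees of $\xi$ ensure that it defines a diffeomorphism of the punctured tube. The transformed fields and all their derivatives have expansions which are polynomial in $z$, so they extend smoothly to $z=0$. There only $h_{ss}$ and $h_{sm}$ can be non-zero, since a term in $h$ with $d=0$ must have $b>0$. The metric is therefore non-degenerate, and the field equations hold at $z=0$ by continuity.

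\begin{thebibliography}{99}

\bibitem{HT} G.~T.~Horowitz and A.~A.~Tseytlin, ``A new class of exact solutions in string theory,'' Phys.\ Rev.\ D {\bf 51} (1995) 2896 [hep-th/9409021].

\bibitem{DGHW} A.~Dabholkar, J.~P.~Gauntlett, J.~A.~Harvey and D.~Waldram, ``Strings as solitons and black holes as strings,'' Nucl.\ Phys.\ B {\bf 474} (1996) 85 [hep-th/9511053]; C.~G.~Callan, J.~M.~Maldacena and A.~W.~Peet, ``Extremal black holes as fundamental strings,'' Nucl.\ Phys.\ B {\bf 475} (1996) 645 [hep-th/9510134].

\bibitem{LM} O.~Lunin and S.~D.~Mathur, ``AdS/CFT duality and the black hole information paradox,'' Nucl.\ Phys.\ B {\bf 623} (2002) 342 [hep-th/0109154].

\bibitem{LMM} O.~Lunin, J.~Maldacena and L.~Maoz, ``Gravity solutions for the D1-D5 system with angular momentum,'' hep-th/0212210.

\bibitem{KST} I.~Kanitscheider, K.~Skenderis and M.~Taylor, ``Fuzzballs with internal excitations,'' JHEP {\bf 0706} (2007) 056 [arXiv:0704.0690].

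\bibitem{Ry} V.~S.~Rychkov, ``D1-D5 black hole microstate counting from supergravity,'' JHEP {\bf 0601} (2006) 063 [hep-th/0512053].

\bibitem{KR} C.~Krishnan and A.~Raju, ``A note on D1-D5 entropy and geometric quantization,'' arXiv:1504.04330.

\bibitem{Ta} M.~Taylor, ``General 2 charge geometries,'' JHEP {\bf 0603} (2006) 009 [hep-th/0507223].

\bibitem{AE} P.~C.~Aichelburg and F.~Embacher, ``Exact superpartners of $N=2$ supergravity solitons,'' Phys.\ Rev.\ D {\bf 34} (1986) 3006.

\bibitem{DLR} M.~J.~Duff, J.~T.~Liu and J.~Rahmfeld, ``Dipole moments of black holes and string states,'' hep-th/9612015.

\bibitem{Sa} V.~Sahakian, ``Hairy strings,'' hep-th/0511196.

\bibitem{JSS} D.~P.~Jatkar, A.~Sen and Y.~K.~Srivastava, ``Black hole hair removal: non-linear analysis,'' JHEP {\bf 1002} (2010) 038 [arXiv:0907.0593].

\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, ``Supergravity as generalised geometry I: type II theories,'' arXiv:1107.1733.

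\bibitem{KSV} J.~Kupka, C.~Strickland-Constable and F.~Valach, ``Direct derivation of $N=1$ supergravity in ten dimensions to all orders in fermions,'' arXiv:2410.16046.

\bibitem{Lee} K.~Lee, ``Kerr-Schild double field theory and classical double copy,'' arXiv:1807.08443.

\bibitem{LR} E.~Lescano and J.~A.~Rodr\'iguez, ``$N=1$ supersymmetric double field theory and the generalized Kerr-Schild ansatz,'' arXiv:2002.07751.

\bibitem{JLPS} I.~Jeon, K.~Lee, J.-H.~Park and Y.~Suh, ``Stringy unification of type IIA and IIB supergravities under $N=2$ $D=10$ supersymmetric double field theory,'' arXiv:1210.5078.

\bibitem{BMPV} N.~Beisert, D.~M\"uller, J.~Plefka and C.~Vergu, ``Smooth Wilson loops in $N=4$ non-chiral superspace,'' arXiv:1506.07047.

\bibitem{GGK} M.~B.~Green, M.~Gutperle and H.~Kwon, ``Light-cone quantum mechanics of the eleven-dimensional superparticle,'' hep-th/9907155.

\bibitem{AT} M.~Awada and P.~K.~Townsend, ``$N=4$ Maxwell-Einstein supergravity in five dimensions and its $SU(2)$ gauging,'' Nucl.\ Phys.\ B {\bf 255} (1985) 617.

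\bibitem{Ro} L.~J.~Romans, ``Self-duality for interacting fields: covariant field equations for six-dimensional chiral supergravities,'' Nucl.\ Phys.\ B {\bf 276} (1986) 71.

\bibitem{Ri} F.~Riccioni, ``Tensor multiplets in six-dimensional (2,0) supergravity,'' hep-th/9712176.

\bibitem{KSV2} J.~Kupka, C.~Strickland-Constable and F.~Valach, ``Batalin-Vilkovisky formulation of the $N=1$ supergravity in ten dimensions,'' arXiv:2501.18008, equations (11)--(13).

\end{thebibliography}
\end{document}
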